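\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathcal{P}}

\begin{document}

\title[Interpolation spaces between $\ell^{1}$ and $\ell^{q}$]{A short proof of the
Cwikel--Nilsson characterization of normed interpolation spaces between $\ell^{1}$ and $\ell^{q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $q\in[1,\infty)$ and consider the following condition on a normed sequence space
$E\subset\ell^{q}$:

\textit{Whenever $u\in E$ and $|u|^{q}$ is majorized by $|v|^{q}$, with equal sums, we have
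$v\in E$ and $\|v\|_{E}\le C\|u\|_{E}$.}

Cwikel and Nilsson proved that, among spaces with a weak Fatou property, this condition singles
out the interpolation spaces of the couple $(\ell^{1},\ell^{q})$. We give a short,
self-contained proof. Necessity comes from rescaling a doubly substochastic matrix. Sufficiency
comes from one Euclidean projection onto the cone of nonincreasing vectors, and needs no formula
for the $K$-functional. A small change in the argument gives the best constant when $q>1$ and
the constants in the hypotheses equal $1$.
\end{abstract}
\maketitle

\section{Acknowledgements}

The theorem proved here is due to Cwikel and Nilsson \cite{CN}, and the condition in it comes
from a conjecture of Levitina, Sukochev and Zanin \cite{LSZ}. The closest later work is that of
Cadilhac \cite{Cad}.

Our tools are classical. Projection onto the cone of monotone vectors is known in statistics as
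isotonic regression \cite{BBBB}, and is closely related to Halperin's level function
\cite{Hal}. Its orthogonality properties, which we reprove, are standard. The use of doubly
stochastic matrices to construct operators on couples of $L^{p}$ spaces is found in Sparr's
paper \cite{Sp}. What we contribute is the way these tools are applied, above all in
Proposition \ref{prop:key}.

\section{Introduction and some auxiliary results}

Interpolation spaces for $(\ell^{1},\ell^{q})$ can be described by monotonicity with respect to
the $K$-functional. They can also be described by the following condition, which involves only
sums of $q$-th powers. Throughout, $1\le q<\infty$, scalars are real or complex, and $x^{*}$ is
the nonincreasing rearrangement of $|x|$.

\begin{defn}
For $u,v\in\ell^{q}$ we write $u\prec_{q}v$ if
\[
\sum_{k=1}^{n}(u_{k}^{*})^{q}\le\sum_{k=1}^{n}(v_{k}^{*})^{q}\quad\text{for all }n\in\N,
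\qquad\text{and}\qquad\|u\|_{q}=\|v\|_{q}.
\]
A normed sequence space $E$ has \textit{property $S_{q}(C)$} if $u\in E$ and $u\prec_{q}v$ imply
that $v\in E$ and $\|v\|_{E}\le C\|u\|_{E}$.
\end{defn}

The difficulty is to deduce monotonicity with respect to the $K$-functional from this property.
Our idea is as follows. Suppose that $x$ and $y$ are nonnegative and nonincreasing, and that
the $K$-functional of $y$ lies below that of $x$. Let $b$ be the nonnegative nonincreasing
vector nearest to $y-x$. Then the partial sums of $x+b$ dominate those of $y$, while the
$\ell^{q}$ norms of the tails of $b$ are at most those of $x$. The first statement lets
convexity carry us from $x+b$ to $y$. The second lets property $S_{q}(C)$ carry us from $x$ to
$x+b$.

We now fix notation. We write $q'$ for the conjugate exponent, $\chi_{I}$ for the indicator of
a set $I$, and $\langle a,w\rangle=\sum_{k}a_{k}w_{k}$. We identify $\R^{N}$ with the real
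sequences which vanish after the $N$-th term. A \textit{signed permutation} of a vector in
$\R^{N}$ is obtained by permuting its $N$ coordinates and changing some of their signs. A matrix
is \textit{doubly substochastic} if its entries are nonnegative and all its row and column sums
are at most $1$. For $x\in\ell^{q}$ and $t>0$ we set
\[
K(t,x)=\inf\{\|x'\|_{1}+t\|x''\|_{q}:x=x'+x''\}.
\]

\begin{defn}
Let $1\le p\le r\le\infty$. A normed space $E\subset\ell^{r}$ is a \textit{$C$-interpolation
space} for $(\ell^{p},\ell^{r})$ if every linear map of $\ell^{r}$ which is a contraction on both
$\ell^{p}$ and $\ell^{r}$ maps $E$ into $E$ with norm at most $C$.

A normed space $E\subset\ell^{q}$ is a \textit{$C$-$K$ space} for $(\ell^{1},\ell^{q})$ if,
whenever $x\in E$ and $y\in\ell^{q}$ satisfy
\begin{equation}
K(t,y)\le K(t,x)\quad\text{for all }t>0,\label{eq:K}
\end{equation}
we have $y\in E$ and $\|y\|_{E}\le C\|x\|_{E}$.
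\end{defn}

As in \cite{CN}, we do not assume that $E$ is complete, symmetric, or a lattice. A contraction
$T$ on $\ell^{1}$ and $\ell^{q}$ satisfies $K(t,Tx)\le K(t,x)$, so every $C$-$K$ space is a
$C$-interpolation space. Also $K(t,x)=K(t,x^{*})$, because only decompositions within the support
of $x$ matter, and relabelling terms or multiplying them by unimodular scalars changes no norms.
We use (\ref{eq:K}) only through the next fact.

\begin{fact}\label{fact:pair}
If (\ref{eq:K}) holds, $x=x'+x''$, and $0\ne w\in\R^{N}$, then
\[
|\langle y,w\rangle|\le\|w\|_{\infty}\|x'\|_{1}+\|w\|_{q'}\|x''\|_{q}.
\]
\end{fact}

\begin{proof}
Let $t=\|w\|_{q'}/\|w\|_{\infty}$. H\"older's inequality, applied to each decomposition of $y$,
gives $|\langle y,w\rangle|\le\|w\|_{\infty}K(t,y)$. Now use
$K(t,y)\le K(t,x)\le\|x'\|_{1}+t\|x''\|_{q}$.
\end{proof}

The following lemma belongs to the Hardy--Littlewood--P\'olya theory of majorization; see
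\cite{Mar,Cal}. The separation argument is Rado's \cite{Rado}.

\begin{lem}\label{lem:HLP}
$\mathrm{(a)}$ Let $a,d\in\R^{N}$ be nonnegative and nonincreasing, with
$\sum_{k\le n}a_{k}\le\sum_{k\le n}d_{k}$ for all $n\le N$. Then $a$ is a convex combination of
signed permutations of $d$.

$\mathrm{(b)}$ Let $a,d\in c_{0}$ satisfy $\sum_{k\le n}a_{k}^{*}\le\sum_{k\le n}d_{k}^{*}$ for all
$n\in\N$. Then there is a doubly substochastic matrix $D$ with
$|a_{i}|\le\sum_{j}D_{ij}|d_{j}|$ for all $i$.
\end{lem}

\begin{proof}
(a) For $w\in\R^{N}$, the rearrangement inequality and summation by parts give
$\langle a,w\rangle\le\langle a,w^{*}\rangle\le\langle d,w^{*}\rangle$. The last number equals
$\langle\tilde d,w\rangle$ for some signed permutation $\tilde d$ of $d$. So no linear functional
strictly separates $a$ from the convex hull of the signed permutations.

(b) Zero terms can be given zero rows or columns, and the other terms can be relabelled, so we
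may assume $a=a^{*}$ and $d=d^{*}$. By (a), some convex combination of $N\times N$ signed
permutation matrices maps $(d_{1},\dots,d_{N})$ to $(a_{1},\dots,a_{N})$. The absolute values of
its entries, extended by zeros, form a doubly substochastic matrix $D^{(N)}$ with
$a_{i}\le\sum_{j}D_{ij}^{(N)}d_{j}$ for $i\le N$. Let $D$ be the entrywise limit of a subsequence.
It is doubly substochastic, and the inequalities pass to the limit because
$\sum_{j>J}D_{ij}^{(N)}d_{j}\le d_{J}\to0$ as $J\to\infty$.
\end{proof}

\section{The main result}

Lorentz and Shimogaki \cite{LS} described the interpolation spaces for $(L^{1},L^{q})$ which have
the Fatou property, and Sparr \cite{Sp} showed that the interpolation spaces of couples of $L^{p}$
spaces are exactly their $K$ spaces. The description by $S_{q}(C)$ was obtained in \cite{CN} and
recovered in \cite{Cad}. Cadilhac, Sukochev and Zanin \cite{CSZ} then settled the conjecture of
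\cite{LSZ} for quasi-Banach sequence spaces by means of partition lemmas. Astashkin, Cwikel and
Nilsson \cite{ACN} gave another solution, and identified the quasi-Banach sequence spaces having
property $S_{q}(C)$ for some $C$ with the interpolation spaces for $(\ell^{0},\ell^{q})$. We use
none of these results, and we treat only normed spaces.

The theorem involves one more notion from \cite{CN}.

\begin{defn}
A normed sequence space $E$ has \textit{property $WFP(R)$} if every nonnegative sequence $x$ whose
truncations $x\chi_{[1,N]}$ form a bounded subset of $E$ belongs to $E$ and satisfies
$\|x\|_{E}\le R\sup_{N}\|x\chi_{[1,N]}\|_{E}$.
\end{defn}

\begin{thm}[{\cite[Theorem 3.3]{CN}}]\label{thm:main}
Let $1\le q<\infty$, and let $E\subset\ell^{q}$ be a normed sequence space with property $WFP(R)$.

$\mathrm{(i)}$ If $E$ is a $C$-interpolation space for $(\ell^{1},\ell^{q})$, then it has property
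$S_{q}(C)$.

$\mathrm{(ii)}$ If $E$ has property $S_{q}(C)$, then it is a $C'$-$K$ space, and hence a
$C'$-interpolation space, for $(\ell^{1},\ell^{q})$, with $C'=2C^{2}R$.

In particular, $E$ is a $C$-interpolation space for some $C$ if and only if it has property
$S_{q}(C)$ for some $C$.
\end{thm}

\begin{proof}
Part (i) is contained in Theorem \ref{thm:nec}, and part (ii) is Theorem \ref{thm:suf}.
\end{proof}

We also obtain the two refinements given in \cite{CN}:

$\bullet$ Part (i) holds without $WFP(R)$, and for every couple $(\ell^{p},\ell^{q})$ with
$1\le p\le q$ (Theorem \ref{thm:nec}).

$\bullet$ In part (ii), $WFP(R)$ can be replaced by interpolation for $(\ell^{1},\ell^{\infty})$
(Theorem \ref{thm:nofatou}).

Section \ref{sec:app}, which is not needed for the proof, improves the factor $2$ to $2^{1/q}$ and
shows that this is optimal for $q>1$ and $C=R=1$.

\begin{rem}
Here is how the proof compares with earlier ones. In \cite{CN}, part (i) rests on an operator
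constructed by Arazy and Cwikel \cite{AC}. Part (ii) starts from Holmstedt's formula \cite{Hol}
for the $K$-functional and covers the half-line by two sets, on which the head integrals or the
tail integrals are comparable. A long construction then adapts these sets to the integers.

The shortest earlier treatment known to us is \cite[Section 4]{Cad}, which starts from function
spaces. For sufficiency it keeps Holmstedt's formula and the two sets, and uses them to split the
dominated function into a head-majorized part and a tail-majorized part. For necessity it combines
a doubly stochastic operator with H\"older's inequality to compare $K$-functionals, and then invokes
the theorem that interpolation spaces for $(L^{p},L^{q})$ are $K$ spaces.

In Section \ref{sec:nec} we use a doubly substochastic matrix and H\"older's inequality too, but we
write down the required operator, so that theorem is not needed. In Section \ref{sec:suf} a single
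projection replaces Holmstedt's formula, the two sets and the splitting. No function spaces occur.
\end{rem}

\section{Interpolation between $\ell^{1}$ and $\ell^{q}$ implies property $S_{q}(C)$}\label{sec:nec}

\begin{thm}\label{thm:nec}
Let $1\le p\le q<\infty$. Every $C$-interpolation space for $(\ell^{p},\ell^{q})$ has property
$S_{q}(C)$.
\end{thm}

\begin{proof}
Let $u\prec_{q}v$. It suffices to find a linear map $T$ with $Tu=v$ which is a contraction on
$\ell^{r}$ for every $r\in[1,q]$. Below, $i$ runs over the support of $u$ and $j$ over the support
of $v$. Lemma \ref{lem:HLP}(b) gives a doubly substochastic $D$ with
$|u_{i}|^{q}\le\sum_{j}D_{ij}|v_{j}|^{q}$. Summing over $i$ and using $\|u\|_{q}=\|v\|_{q}$, we see
that
\begin{equation}
|u_{i}|^{q}=\sum_{j}D_{ij}|v_{j}|^{q}\quad\text{for all }i,\qquad
\sum_{i}D_{ij}=1\quad\text{for all }j.\label{eq:D}
\end{equation}
Define $Th$ to be zero off the support of $v$, and on that support put
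\[
(Th)_{j}=v_{j}\sum_{i}D_{ij}\frac{h_{i}}{u_{i}}.
\]
Then $Tu=v$. Since $\sum_{j}D_{ij}\le1$, H\"older's inequality and (\ref{eq:D}) give
$\sum_{j}D_{ij}|v_{j}|^{r}\le|u_{i}|^{r}$ for $1\le r\le q$. By Jensen's inequality,
\[
\sum_{j}|v_{j}|^{r}\Big(\sum_{i}D_{ij}\Big|\frac{h_{i}}{u_{i}}\Big|\Big)^{r}
\le\sum_{i}\Big|\frac{h_{i}}{u_{i}}\Big|^{r}\sum_{j}D_{ij}|v_{j}|^{r}\le\|h\|_{r}^{r}.
\]
So for $h\in\ell^{r}$ the series defining $Th$ converge absolutely, and $\|Th\|_{r}\le\|h\|_{r}$.
\end{proof}

\section{Property $S_{q}(C)$ implies interpolation between $\ell^{1}$ and $\ell^{q}$}\label{sec:suf}

\begin{thm}\label{thm:suf}
A normed sequence space $E\subset\ell^{q}$ with properties $S_{q}(C)$ and $WFP(R)$ is a
$2C^{2}R$-$K$ space for $(\ell^{1},\ell^{q})$.
\end{thm}

The main step is a proposition which does not involve $E$.

\begin{prop}\label{prop:key}
Let $x,y\in\ell^{q}$ be nonnegative and nonincreasing, and suppose that (\ref{eq:K}) holds. For each
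$N\in\N$ there is a nonnegative nonincreasing $z\in\R^{N}$ such that
\begin{align}
\sum_{k\le n}y_{k}&\le\sum_{k\le n}z_{k}&&\text{for all }n\le N,\label{eq:head}\\
\|z\chi_{[n,\infty)}\|_{q}&\le2\|x\chi_{[n,\infty)}\|_{q}&&\text{for all }n\in\N.\label{eq:tail}
\end{align}
\end{prop}

\begin{proof}
Let $\cone=\{b\in\R^{N}:b_{1}\ge\dots\ge b_{N}\ge0\}$. Let $b$ be the point of this closed cone
nearest to $(y-x)\chi_{[1,N]}$ in the Euclidean norm, and put $z=x\chi_{[1,N]}+b$. The derivative of
half the squared distance at $b$, in a direction $w\in\R^{N}$, is $\langle z-y,w\rangle$. Therefore
\begin{equation}
\langle z-y,w\rangle\ge0\quad\text{whenever }b+\varepsilon w\in\cone
\text{ for all small }\varepsilon>0.\label{eq:var}
\end{equation}
The choice $w=\chi_{[1,n]}$ gives (\ref{eq:head}).

By the triangle inequality, (\ref{eq:tail}) will follow from
\begin{equation}
\|b\chi_{[n,\infty)}\|_{q}\le\|x\chi_{[n,\infty)}\|_{q}.\label{eq:b}
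\end{equation}
We may assume that $s:=b_{n}>0$, since otherwise the left side is zero. Put
\[
c_{k}=\min\{b_{k},s\},\qquad w_{k}=c_{k}^{q-1},
\]
where $0^{0}=0$ if $q=1$. Then $\|w\|_{q'}=\|c\|_{q}^{q-1}$, and $w_{k}=s^{q-1}=\|w\|_{\infty}$ for
$k\le n$. The vector $w$ is constant wherever $b$ is constant and vanishes wherever $b$ vanishes.
Hence $b-\varepsilon w\in\cone$ for small $\varepsilon>0$, and (\ref{eq:var}) gives
$\langle z,w\rangle\le\langle y,w\rangle$. Using $b\ge c$ for the first inequality below, and
Fact \ref{fact:pair} with $x'=x\chi_{[1,n)}$ for the last, we get
\[
s^{q-1}\sum_{k<n}x_{k}+\|c\|_{q}^{q}\le\langle z,w\rangle\le\langle y,w\rangle
\le s^{q-1}\sum_{k<n}x_{k}+\|c\|_{q}^{q-1}\|x\chi_{[n,\infty)}\|_{q}.
\]
Thus $\|c\|_{q}\le\|x\chi_{[n,\infty)}\|_{q}$. Since $c_{k}=b_{k}$ for $k\ge n$, this proves
(\ref{eq:b}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
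Let $x\in E$ and $y\in\ell^{q}$ satisfy (\ref{eq:K}). Fix $N$, and take $z$ from Proposition
\ref{prop:key} applied to $x^{*}$ and $y^{*}$. As in \cite[Claim 5.5]{CN}, increase $z_{1}$ until
$\|z\|_{q}=2\|x\|_{q}$. This preserves the monotonicity of $z$, as well as (\ref{eq:head}) and
(\ref{eq:tail}). Subtracting the tail sums of $q$-th powers from the total sums now shows that
$x\prec_{q}z/2$.

This relation depends only on rearrangements. So, by $S_{q}(C)$, every signed permutation of $z$
lies in $E$ and has norm at most $2C\|x\|_{E}$. By (\ref{eq:head}) and Lemma \ref{lem:HLP}(a), the
same is true of $y^{*}\chi_{[1,N]}$. Property $WFP(R)$ gives $y^{*}\in E$ and
$\|y^{*}\|_{E}\le2CR\|x\|_{E}$. Finally $y^{*}\prec_{q}y$, so $y\in E$ and
$\|y\|_{E}\le2C^{2}R\|x\|_{E}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{A substitute for the weak Fatou property}

The same proposition gives \cite[Theorem 5.3]{CN}, with a smaller constant.

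\begin{thm}\label{thm:nofatou}
Let $E\subset\ell^{q}$ have property $S_{q}(C_{1})$ and be a $C_{2}$-interpolation space for
$(\ell^{1},\ell^{\infty})$. Then $E$ is a $2C_{1}C_{2}$-$K$ space for $(\ell^{1},\ell^{q})$.
\end{thm}

\begin{proof}
Let $x\in E$ and $y\in\ell^{q}$ satisfy (\ref{eq:K}). The vectors which Proposition \ref{prop:key}
provides for $x^{*}$, $y^{*}$ and $N=1,2,\dots$ are bounded in $\ell^{q}$. A subsequence therefore
converges coordinatewise to a nonnegative nonincreasing $z$. By Fatou's lemma this $z$ satisfies
(\ref{eq:tail}), and it satisfies (\ref{eq:head}) for every $n$. After increasing $z_{1}$ as before,
we have $x\prec_{q}z/2$, so $z\in E$ and $\|z\|_{E}\le2C_{1}\|x\|_{E}$.

Lemma \ref{lem:HLP}(b) gives a doubly substochastic $D$ with $|y|\le Dz$. Thus $y=MDz$, where $M$ is
multiplication by a sequence bounded in modulus by $1$. Since $MD$ is a contraction on $\ell^{1}$
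and on $\ell^{\infty}$, we get $y\in E$ and $\|y\|_{E}\le C_{2}\|z\|_{E}$.
\end{proof}

\section{Appendices}\label{sec:app}

\subsection{The factor $2$ can be lowered to $2^{1/q}$}

We show that (\ref{eq:tail}) holds with $2^{1/q}$ in place of $2$ for a different choice of $z$. The
proofs above then give the constants $2^{1/q}C^{2}R$ in Theorem \ref{thm:main} and
$2^{1/q}C_{1}C_{2}$ in Theorem \ref{thm:nofatou}.

In the proof of Proposition \ref{prop:key}, let $b$ instead be a minimizer over $\cone$ of
\[
F(b)=\sum_{k\le N}\Big(\tfrac12(b_{k}-x_{k})_{+}^{2}+(x_{k}-y_{k})b_{k}\Big),
\]
and put $z_{k}=\max\{x_{k},b_{k}\}$ for $k\le N$. A minimizer exists because $F$ is continuous and
tends to infinity as $b$ tends to infinity in $\cone$. Also $F$ is differentiable, with
$\partial F/\partial b_{k}=z_{k}-y_{k}$. So (\ref{eq:var}) and (\ref{eq:head}) hold as before.

Given $n$ with $s=b_{n}>0$, define $c$ and $w$ as before, but take $x'=(x-s)_{+}\chi_{[1,n)}$ and
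$x''=x-x'$. Then $z\ge x'+c$, so
\[
s^{q-1}\|x'\|_{1}+\|c\|_{q}^{q}\le\langle z,w\rangle\le\langle y,w\rangle
\le s^{q-1}\|x'\|_{1}+\|c\|_{q}^{q-1}\|x''\|_{q}.
\]
Consequently
\[
(n-1)s^{q}+\sum_{k\ge n}b_{k}^{q}=\|c\|_{q}^{q}\le\|x''\|_{q}^{q}\le(n-1)s^{q}+\sum_{k\ge n}x_{k}^{q},
\]
which gives (\ref{eq:b}) again. It remains to note that $z_{k}^{q}\le x_{k}^{q}+b_{k}^{q}$.

\subsection{The factor $2^{1/q}$ cannot be lowered when $q>1$}

The number $2^{1/q}$ is familiar from the dual couple $(L^{q'},L^{\infty})$; see \cite{LS,Be}. The
following example was suggested by the extremal functions for that couple, and its norm is modelled
on the $k$-support norms of \cite{AFS,MPS}.

Fix $q>1$ and an integer $m\ge2$. Let $\Theta$ be the set of $\theta\in[0,1]^{\N}$ with
$\sum_{k}\theta_{k}\le m$. Let $E$ be the set of sequences $x$ for which
\[
\|x\|_{E}:=\inf_{\theta\in\Theta}\Big(\sum_{k}\frac{|x_{k}|^{q}}{\theta_{k}^{q-1}}\Big)^{1/q}<\infty,
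\]
where $0/0=0$ and $a/0=\infty$ for $a>0$. The function $(a,\theta)\mapsto|a|^{q}/\theta^{q-1}$ is
convex and lower semicontinuous, and $\|x\|_{E}\ge\|x\|_{q}$. So $\|\cdot\|_{E}$ is a norm and
$E\subset\ell^{q}$. Since $\Theta$ is compact under coordinatewise convergence, Fatou's lemma gives
$WFP(1)$.

To check $S_{q}(1)$, let $u\in E$ and $u\prec_{q}v$. Take $D$ as in (\ref{eq:D}), with the same ranges
for $i$ and $j$. Given $\theta\in\Theta$ which is positive on the support of $u$, put
$\eta_{j}=\sum_{i}D_{ij}\theta_{i}$ on the support of $v$, and $\eta=0$ elsewhere. Then
$\eta\in\Theta$, and Jensen's inequality gives
\[
\sum_{j}|v_{j}|^{q}\eta_{j}^{1-q}\le\sum_{i,j}D_{ij}|v_{j}|^{q}\theta_{i}^{1-q}
=\sum_{i}|u_{i}|^{q}\theta_{i}^{1-q}.
\]
Hence $\|v\|_{E}\le\|u\|_{E}$.

Now let $x=\chi_{[1,m]}$, so that $\|x\|_{E}^{q}=m$. Let $y$ have first term $(m-1)^{1/q}$, followed by
$L$ equal terms with sum $\sigma=m-(m-1)^{1/q}$, and then by zeros. We have $\|y\|_{1}=m$, and
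$\|y\|_{q}^{q}\le m$ if $L$ is large. Therefore $Th=m^{-1}(h_{1}+\dots+h_{m})y$ defines a contraction
on $\ell^{1}$ and on $\ell^{q}$, with $Tx=y$. For each $\theta\in\Theta$, H\"older's inequality gives
$\sigma^{q}\le m^{q-1}\sum_{k\ge2}y_{k}^{q}/\theta_{k}^{q-1}$. It follows that
\[
\frac{\|Tx\|_{E}^{q}}{\|x\|_{E}^{q}}\ge\frac{m-1}{m}+\Big(\frac{\sigma}{m}\Big)^{q}\longrightarrow2
\qquad(m\to\infty).
\]
So, for $q>1$ and $C=R=1$, the best constant $C'$ in Theorem \ref{thm:main}(ii) is $2^{1/q}$, both for
the $K$ space conclusion and for the interpolation conclusion.

\end{document}
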